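\documentclass[12pt, a4paper, leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\W}{\mathcal{W}^{\alpha}_{\alpha_1,\alpha_2}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\px}{{p(\cdot)}}
\newcommand{\qx}{{q(\cdot)}}
\newcommand{\A}{A^{\w}_{\px,\qx}}
\newcommand{\B}{B^{\w}_{\px,\qx}}
\newcommand{\F}{F^{\w}_{\px,\qx}}
\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}(\Rn)}
\newcommand{\PPlog}{\mathcal{P}^{\log}(\Rn)}
\newcommand{\Cloc}{C^{\log}_{\mathrm{loc}}}

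\begin{document}

\title[Maximal functions in variable $2$-microlocal spaces]{A short proof of
the maximal functions characterization of variable $2$-microlocal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the characterization by Peetre maximal functions of
the $2$-microlocal Besov and Triebel--Lizorkin spaces with all exponents
variable. The two scales are treated together, and the only nontrivial result
used is the scalar maximal inequality in $L_\px$. The proof also weakens the
assumptions on the exponent $q$ and, for Besov spaces, on the parameter of the
maximal functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Maximal functions have been a basic tool for Besov and Triebel--Lizorkin spaces
since the work of Peetre \cite{Pee75}. For constant exponents, the
characterization of these spaces by general kernels, valid for all tempered
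distributions, is due to Bui, Paluszy\'nski and Taibleson \cite{BPT96}. Rychkov
\cite{Rych99} found the proof on which most later extensions are modelled; see
\cite{JMS13,Ull12} for corrections to it.

Spaces with all indices variable were introduced by Diening, H\"ast\"o and
Roudenko \cite{DHR09} in the Triebel--Lizorkin case and by Almeida and H\"ast\"o
\cite{AH10} in the Besov case. Rychkov's method was carried over to their
$2$-microlocal versions $\F$ and $\B$ by Kempka \cite{Kem09} and by Kempka and
Vyb\'{\i}ral \cite{KV12}, respectively. Almeida and Caetano
\cite[Theorem~3.1]{AC16} then stated the characterization for a class of kernels
that contains every admissible pair, and gave a new proof of one of the auxiliary
results. They deduced from it that the spaces are well defined, and used it to
obtain the lifting property, embeddings and Fourier multipliers.

In this paper we prove the theorem of Almeida and Caetano by a shorter route.
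Given a distribution $f$, we majorize its local means by a sequence of functions
which has comparable size and is so regular that its reciprocal is an admissible
weight sequence. Multiplying $\w$ by this sequence reduces the theorem to an
estimate in the supremum norm, in which $p$ and $q$ no longer appear. The size of
the majorant is controlled by factorizing the elements of the mixed sequence
spaces. No vector-valued inequality is quoted.

Section~\ref{sec:prelim} fixes the notation and lists the facts we take for
granted. In Section~\ref{sec:max} we state the theorem and compare it with earlier
work. The majorant is estimated in Section~\ref{sec:conv}, and
Section~\ref{sec:pointwise} contains the supremum norm estimate and the end of
the proof.

\section{Preliminaries}\label{sec:prelim}

We write $t_+:=\max\{t,0\}$ and adopt the convention $t^0=1$ for all $t\ge0$. The
symbols $\lesssim$ and $\approx$ denote inequality and equivalence up to constants
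that do not depend on the functions, points or summation indices involved. The
Schwartz class on $\Rn$ is $\cS$, its dual is $\cS'$, and
$\hat g(\xi):=\int e^{-ix\cdot\xi}g(x)\,dx$. Indices $j,k$ run over $\Nz$.

\subsection{Variable exponents}

Let $\PP$ be the class of measurable $p:\Rn\to(0,\infty]$ with $p^->0$, where
$p^-$ and $p^+$ are the essential infimum and supremum of $p$. The space $L_\px$
is defined by
\[
\|g\,|\,L_\px\|:=\inf\{\mu>0:\varrho_\px(g/\mu)\le1\},\qquad
\varrho_\px(g):=\int_\Rn|g(x)|^{p(x)}\,dx,
\]
where $t^\infty$ means $0$ for $t\le1$ and $\infty$ for $t>1$. The conditions
$\|g\,|\,L_\px\|\le1$ and $\varrho_\px(g)\le1$ are equivalent.

A function $s:\Rn\to\R$ belongs to $\Cloc$ if
\[
|s(x)-s(y)|\le\frac{c_{\log}(s)}{\log(e+1/|x-y|)},\qquad x\ne y,
\]
for some constant $c_{\log}(s)$. We write $p\in\PPlog$ if $p\in\PP$,
$1/p\in\Cloc$ and $|1/p(x)-c_\infty|\lesssim1/\log(e+|x|)$ for some number
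$c_\infty$.

We shall use two standard facts, in which $1/p+1/p'=1$ and $M$ is the
Hardy--Littlewood maximal operator.
\begin{enumerate}
\item[(P1)] If $p^-\ge1$, then $L_\px$ is a Banach function space and, for every
measurable $g\ge0$, the norm $\|g\,|\,L_\px\|$ is equivalent to the supremum of
$\int gh$ over all $h\ge0$ with $\|h\,|\,L_{p'(\cdot)}\|\le1$
(\cite[Section~3.2]{DHHR11}).
\item[(P2)] If $p\in\PPlog$ and $p^->1$, then $M$ is bounded in $L_\px$
(\cite[Theorem~4.3.8]{DHHR11}).
\end{enumerate}
Put $\eta_{j,R}(x):=2^{jn}(1+2^j|x|)^{-R}$. For $R>n$ the integral of
$\eta_{j,R}$ is finite and independent of $j$, and a decomposition into dyadic
annuli gives
\begin{equation}\label{etaM}
\eta_{j,R}\ast|h|\lesssim Mh.
\end{equation}

\subsection{Mixed sequence spaces}

For $p,q\in\PP$ and a sequence $g=(g_j)_j$ of measurable functions, let
\begin{align*}
\|g\,|\,L_\px(\ell_\qx)\|&:=
 \big\|\,\|(g_j(\cdot))_j\,|\,\ell_{\qx}\|\,\big|\,L_\px\big\|,\\
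\|g\,|\,\ell_\qx(L_\px)\|&:=\inf\{\mu>0:\varrho(g/\mu)\le1\},
\end{align*}
where
\begin{equation}\label{modular}
\varrho(g):=\sum_j\inf\big\{\mu_j>0:\
\|\mu_j^{-1/\qx}g_j\,|\,L_\px\|\le1\big\}.
\end{equation}
We denote by $X_{p,q}$ the space $\ell_\qx(L_\px)$ (the \emph{$B$ case}) or the
space $L_\px(\ell_\qx)$ (the \emph{$F$ case}). Directly from the definitions, both
quasi-norms are homogeneous, are monotone in $|g_j|$, and satisfy
\begin{equation}\label{power}
\|(g_j)_j\,|\,X_{p,q}\|^r=\|(|g_j|^r)_j\,|\,X_{p/r,q/r}\|,\qquad 0<r<\infty.
\end{equation}

\subsection{Admissible weights}

\begin{definition}\label{def:weights}
Let $\alpha\ge0$ and $\alpha_1\le\alpha_2$. The class $\W$ consists of the
sequences $\w=(w_j)_j$ of measurable functions $w_j:\Rn\to(0,\infty)$ such that,
for some constant $c_{\w}$ and all $j,x,y$,
\[
w_j(x)\le c_{\w}(1+2^j|x-y|)^\alpha w_j(y),\qquad
2^{\alpha_1}w_j(x)\le w_{j+1}(x)\le2^{\alpha_2}w_j(x).
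\]
\end{definition}

\subsection{$2$-microlocal spaces}

A pair $(\psi,\Psi)$ in $\cS$ generates the \emph{system} $\{\psi_j\}$ given by
$\psi_0:=\Psi$ and $\psi_j:=2^{jn}\psi(2^j\cdot)$ for $j\in\N$. A pair
$(\varphi,\Phi)$ is \emph{admissible} if $\hat\varphi$ is supported in
$\{\frac12\le|\xi|\le2\}$ and has no zeros in $\{\frac35\le|\xi|\le\frac53\}$,
while $\hat\Phi$ is supported in $\{|\xi|\le2\}$ and has no zeros in
$\{|\xi|\le\frac53\}$. Having fixed such a pair, we set
\[
\|f\,|\,\A\|:=\|(w_j(\varphi_j\ast f))_j\,|\,X_{p,q}\|,\qquad f\in\cS',
\]
with $A=B$ or $A=F$ according to the case. The space $\A$ consists of those $f$
for which this quantity is finite.

\section{Maximal functions characterization}\label{sec:max}

The Peetre maximal functions of $f\in\cS'$ with parameter $a>0$ are
\[
(\psi_j^\ast f)_a(x):=\sup_{y\in\Rn}\frac{|\psi_j\ast f(y)|}{1+|2^j(x-y)|^a}.
\]
Given $L\in\Nz$, we say that the system generated by $(\psi,\Psi)$ is \emph{of
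order $L$} if, for some $\varepsilon>0$ and $\kappa\in(1,2]$,
\begin{equation}\label{tauber}
\hat\Psi(\xi)\ne0\ \text{ for }|\xi|\le\kappa\varepsilon,\qquad
\hat\psi(\xi)\ne0\ \text{ for }\tfrac\varepsilon2\le|\xi|\le\kappa\varepsilon,
\end{equation}
and
\begin{equation}\label{moments}
D^\gamma\hat\psi(0)=0\quad\text{for }|\gamma|<L.
\end{equation}
As noted in \cite{AC16}, an admissible pair generates a system of every order:
take $\varepsilon=\frac65$ and $\kappa=\frac{25}{18}$.

\begin{theorem}\label{thm:main}
Let $\w\in\W$, $p\in\PPlog$ and $q\in\PP$ with $1/q\in\Cloc$. Let $\{\psi_j\}$ be
a system of order $L>\alpha_2$. Suppose that
\begin{enumerate}
\item[(i)] $a>\alpha+\frac{n}{p^-}$ in the $B$ case;
\item[(ii)] $p^+<\infty$ and $a>\alpha+\frac{n}{\min\{p^-,q^-\}}$ in the $F$ case.
\end{enumerate}
Then, for all $f\in\cS'$,
\[
\|f\,|\,\A\|\approx\big\|(w_j(\psi_j\ast f))_j\,|\,X_{p,q}\big\|
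\approx\big\|(w_j(\psi_j^\ast f)_a)_j\,|\,X_{p,q}\big\|.
\]
\end{theorem}

This contains \cite[Theorem~3.1]{AC16}. There it is assumed in addition that
$q\in\PPlog$, that $a>\alpha+\frac n{p^-}+c_{\log}(1/q)$ in the $B$ case, and that
$q^+<\infty$ in the $F$ case. The removal of the last restriction was mentioned as
a hope in \cite[Section~2.1]{KV12}. Taking for $\{\psi_j\}$ a second admissible
system, we obtain the following.

\begin{corollary}
For $\w$, $p$ and $q$ as in Theorem~\ref{thm:main}, all admissible pairs define
the same space $\A$, with equivalent quasi-norms.
\end{corollary}

The proof in \cite{Kem09,KV12,AC16} has two main parts: a comparison of the maximal
functions of two systems, and an estimate of the maximal functions by the
convolutions themselves. The second part uses a dilated family of reproducing
formulas and a lemma on sequences from \cite{Rych99}. It also needs an argument
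for the finiteness of the maximal functions, which is a delicate point (see
\cite[Remark~1]{JMS13}). The passage to quasi-norms then relies on a discrete
convolution inequality \cite[Lemma~3.4]{AC16} and on two separately proved
inequalities for the kernels $\eta_{j,R}$, namely \cite[Theorem~3.2]{DHR09} and
\cite[Lemma~4.7]{AH10}. Here Lemma~\ref{lem:conv} takes the place of those three
inequalities, and Lemma~\ref{lem:sup} takes the place of everything else.

Several of the devices below are borrowed. The reproducing formula and the kernel
estimate in Lemma~\ref{lem:sup} are as in \cite{Rych99}, and splitting off a power
of the function to be estimated goes back to Str\"omberg and Torchinsky
\cite{ST89}. Slowly varying majorants are Tao's frequency envelopes \cite{Tao01},
and turning a majorant into a weight is in the spirit of Rubio de Francia
\cite{RdF84}. In Lemma~\ref{lem:conv}, the addition of a geometric sequence to make
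the local $\log$-H\"older condition applicable comes from \cite[Lemma~4.7]{AH10},
inequality \eqref{log} is a variant of \cite[Lemma~6.1]{DHR09}, and the final
duality argument is the usual one for Stein's inequality \cite{St70}.

\section{A convolution inequality}\label{sec:conv}

For $\delta>0$ and a sequence $g=(g_k)_k$ of nonnegative measurable functions,
define
\begin{equation}\label{H}
H_j:=\eta_{j,n+\delta}\ast\sum_k2^{-\delta|j-k|}g_k.
\end{equation}

\begin{lemma}\label{lem:conv}
Let $p\in\PPlog$ with $p^->1$, and let $q\in\PP$ with $1/q\in\Cloc$. In the $F$
case assume also that $p^+<\infty$ and $q^-\ge1$. Then
\[
\|(H_j)_j\,|\,X_{p,q}\|\lesssim\|g\,|\,X_{p,q}\|.
\]
\end{lemma}

\begin{proof}
By homogeneity it suffices to bound the left-hand side by a constant when
$\|g\,|\,X_{p,q}\|<1$. Put $s:=1/q$. Since $s$ is continuous,
$0\le s\le s^+<\infty$ everywhere.

\emph{Step 1}: We factorize $g$. There are nonnegative $\mu_k$ and $G_k$ such that
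\begin{equation}\label{factor}
g_k\le\mu_k^{s(\cdot)}G_k\ \text{ a.e.},\qquad\sum_k\mu_k\le3,\qquad
\|G_k\,|\,L_\px\|\le1,
\end{equation}
where \emph{in the $B$ case the $\mu_k$ are constants, and in the $F$ case
$G_k=G$ does not depend on $k$}. Indeed, in the $B$ case we have $\varrho(g)\le1$.
We choose $\mu_k>0$ in the $k$-th set in \eqref{modular}, within $2^{-k}$ of its
infimum, and put $G_k:=\mu_k^{-s(\cdot)}g_k$. In the $F$ case we put
$G(x):=\|(g_k(x))_k\,|\,\ell_{q(x)}\|$, and $\mu_k:=(g_k/G)^{\qx}$ on the set where
$q<\infty$ and $0<G<\infty$, with $\mu_k:=0$ elsewhere.

\emph{Step 2}: We freeze the exponent. Fix $\sigma>0$ with $\sigma s^+\le\delta/2$
and let
\[
\nu_j:=c_\sigma\Big(2^{-\sigma j}+\sum_k2^{-\sigma|j-k|}\mu_k\Big),
\]
with $c_\sigma>0$, depending only on $\sigma$, so small that $\sum_j\nu_j\le1$.
Then
\begin{equation}\label{nu}
2^{-\sigma j}\lesssim\nu_j\le1\qquad\text{and}\qquad
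\mu_k\lesssim2^{\sigma|j-k|}\nu_j.
\end{equation}
Raising the inequality $2^j\le(e+1/|x-y|)(1+2^j|x-y|)$ to the power $|s(x)-s(y)|$
gives
\begin{equation}\label{log}
2^{j|s(x)-s(y)|}\le e^{c_{\log}(s)}(1+2^j|x-y|)^{s^+}.
\end{equation}
By \eqref{nu} and \eqref{log},
\begin{align*}
\mu_k(y)^{s(y)}&\lesssim2^{\delta|j-k|/2}\,\nu_j(y)^{s(y)}
\lesssim2^{\delta|j-k|/2}\,2^{\sigma j|s(x)-s(y)|}\,\nu_j(y)^{s(x)}\\
&\lesssim2^{\delta|j-k|/2}(1+2^j|x-y|)^{\delta/2}\,\nu_j(y)^{s(x)}.
\end{align*}
Writing $\eta_j:=\eta_{j,n+\delta/2}$ and
$\widetilde G_j:=\sum_k2^{-\delta|j-k|/2}G_k$, we conclude from \eqref{factor} that
\begin{equation}\label{frozen}
H_j(x)\lesssim\int_\Rn\eta_j(x-y)\,\nu_j(y)^{s(x)}\,\widetilde G_j(y)\,dy.
\end{equation}

\emph{Step 3}: The $B$ case. The $\nu_j$ are constants, so \eqref{frozen} and
\eqref{etaM} give $\nu_j^{-s(\cdot)}H_j\lesssim M\widetilde G_j$. The triangle
inequality gives $\|\widetilde G_j\,|\,L_\px\|\lesssim1$. By (P2), there is
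therefore a constant $C$ with $\|\nu_j^{-s(\cdot)}H_j\,|\,L_\px\|\le C$ for all
$j$. Hence $\varrho((H_j/C)_j)\le\sum_j\nu_j\le1$, as required.

\emph{Step 4}: The $F$ case. Now $\widetilde G_j\lesssim G$ and $0\le s\le1$. Let
$K_j:=\eta_j\ast(\nu_jG)$ and $K:=\sum_jK_j$. We apply H\"older's inequality in
\eqref{frozen} with respect to the measure $\eta_j(x-y)G(y)\,dy$, whose total mass
is $\lesssim MG(x)$. This gives $H_j\lesssim K_j^{s(\cdot)}(MG)^{1-s(\cdot)}$ a.e.,
and therefore
\[
\|(H_j(x))_j\,|\,\ell_{q(x)}\|\lesssim K(x)^{s(x)}MG(x)^{1-s(x)}\le K(x)+MG(x).
\]
By (P2) we have $\|MG\,|\,L_\px\|\lesssim1$. Finally, let $h\ge0$ with
$\|h\,|\,L_{p'(\cdot)}\|\le1$. Since $\eta_j$ is even and $\sum_j\nu_j\le1$,
\[
\int Kh=\int G\sum_j\nu_j\,(\eta_j\ast h)\lesssim\int G\,Mh
\lesssim\|Mh\,|\,L_{p'(\cdot)}\|\lesssim1.
\]
Here we used (P1), and then (P2) for $p'$, which is allowed because $p'\in\PPlog$
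and $p^+<\infty$. By (P1) again, $\|K\,|\,L_\px\|\lesssim1$.
\end{proof}

\begin{remark}
Since $\eta_{j,n+\delta}\ast g_j\le H_j$, the lemma contains
\cite[Theorem~3.2]{DHR09}. For $p^->1$ it also contains the corresponding
inequality in $\ell_\qx(L_\px)$, now for every $R>n$. The constant
$c_{\log}(1/q)$ drops out of the conditions because $\sigma$ may be taken as small
as we please.
\end{remark}

\section{Pointwise estimates}\label{sec:pointwise}

The next lemma involves no variable exponents. In its statement $\{\varphi_j\}$
need not be admissible.

\begin{lemma}\label{lem:sup}
Let $\vv\in\mathcal W^\beta_{\beta_1,\beta_2}$, let $\{\psi_j\}$ and
$\{\varphi_j\}$ be systems of order $L>\beta_2$, and let $r>0$ and $m>n$. If
$f\in\cS'$ satisfies
\begin{equation}\label{means}
\eta_{k,m}\ast|v_k(\psi_k\ast f)|^r\le1\quad\text{on }\Rn\text{ for all }k,
\end{equation}
then $v_j|\varphi_j\ast f|\le C$ on $\Rn$ for all $j$. The constant $C$ is
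independent of $f$, and depends on $\vv$ only through $\beta$, $\beta_1$,
$\beta_2$ and $c_{\vv}$.
\end{lemma}

\begin{proof}
Put $u_k:=v_k|\psi_k\ast f|$ and $b:=L-\beta_2>0$.

\emph{Step 1}: We show that, for every $N>0$,
\begin{equation}\label{linear}
v_j|\varphi_j\ast f|\le C_N\sum_k2^{-b(j-k)_+-N(k-j)_+}\,\eta_{k,N}\ast u_k.
\end{equation}
With $\varepsilon$ and $\kappa$ as in \eqref{tauber}, take
$\zeta\in C_c^\infty(\{|\xi|<\kappa\varepsilon\})$ equal to $1$ for
$|\xi|\le\varepsilon$. Define
\[
\hat\Lambda:=\zeta/\hat\Psi\in C_c^\infty(\Rn),\qquad
\hat\lambda:=(\zeta-\zeta(2\,\cdot))/\hat\psi\in C_c^\infty(\Rn\setminus\{0\}).
\]
The system generated by $(\lambda,\Lambda)$ satisfies
$\sum_{k\le J}\hat\lambda_k\hat\psi_k=\zeta(2^{-J}\cdot)$. Hence
\begin{equation}\label{reproducing}
f=\sum_k\lambda_k\ast\psi_k\ast f\quad\text{in }\cS',
\end{equation}
and so $|\varphi_j\ast f|\le\sum_k|\varphi_j\ast\lambda_k|\ast|\psi_k\ast f|$ at
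every point.

The Fourier transform of $2^{-kn}(\varphi_j\ast\lambda_k)(2^{-k}\cdot)$ is
$\hat\varphi_j(2^k\xi)\hat\lambda_k(2^k\xi)$. The second factor is $\hat\Lambda$ if
$k=0$ and $\hat\lambda$ otherwise. On its support, each derivative (of order
$\ge0$) of the first factor is $O(2^{-L(j-k)})$ for $k<j$, by \eqref{moments} and
Taylor's formula. For $k>j$ it is $O(2^{-N(k-j)})$, because that support stays away
from the origin and $\hat\varphi,\hat\Phi\in\cS$. For $k=j$ it is $O(1)$. Fourier
inversion and integration by parts thus give, for every $N$,
\[
|\varphi_j\ast\lambda_k|\le C_N\,2^{-L(j-k)_+-N(k-j)_+}\,\eta_{k,N}.
\]
On the other hand, by Definition~\ref{def:weights},
\[
v_j(x)\le c_{\vv}\,2^{\beta_2(j-k)_++|\beta_1|(k-j)_+}(1+2^k|x-y|)^\beta v_k(y).
\]
Using the kernel estimate with $N+\beta+|\beta_1|$ in place of $N$, we get
\eqref{linear}.

\emph{Step 2}: We show that the $u_j$ are uniformly bounded. For $t>0$ let
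\[
S(t):=\sup_{j,x}\frac{u_j(x)}{\big(2^j(1+|x|)\big)^t},
\]
which is a nonincreasing function of $t$. Since $f$ is tempered and
$v_j(x)\le c_{\vv}v_0(0)2^{j\beta_2}(1+|x|)^\beta$, there is some $t_0$ with
$S(t_0)<\infty$.

Put $\theta:=1/(1+r)$. As $0<1-\theta\le r$, we have $u\le(1+u^r)u^\theta$ for
$u\ge0$. Moreover,
\[
2^k(1+|y|)\le2^j(1+|x|)\cdot2^{(k-j)_+}(1+2^k|x-y|).
\]
If $0<t\le T$ and $S(t)<\infty$, it follows that
\[
u_k(y)\le\big(1+u_k(y)^r\big)\,S(t)^\theta\big(2^j(1+|x|)\big)^{\theta t}\,
2^{T(k-j)_+}(1+2^k|x-y|)^T.
\]
We insert this in \eqref{linear}, taken with $\varphi_j=\psi_j$ and $N=T+m$. By
\eqref{means} we have $\eta_{k,m}\ast(1+u_k^r)\lesssim1$, and
$\sum_k2^{-b(j-k)_+-m(k-j)_+}\lesssim1$. The result is
\begin{equation}\label{improve}
S(\theta t)\le D_T\,S(t)^\theta,
\end{equation}
with a constant $D_T$ independent of $t$ and $f$.

Iterating \eqref{improve} with $T=t_0$ shows that $S(\theta^lt_0)<\infty$ for all
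$l\in\N$. Thus $S(t)<\infty$ for every $t>0$. For $t\le1$ we may now take $T=1$,
which gives
\[
S(t)\le S(\theta t)\le D_1S(t)^\theta,\qquad\text{so that}\qquad
S(t)\le D_1^{1/(1-\theta)}.
\]
Letting $t\to0$ we obtain $u_j(x)\le D_1^{1/(1-\theta)}$ for all $j$ and $x$.

The lemma follows by inserting this bound in \eqref{linear} with $N=m$. The
constants $C_N$ and $D_1$ depend on $\vv$ only in the way stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove that, for any two systems $\{\psi_j\}$ and $\{\varphi_j\}$ of
order $L$,
\begin{equation}\label{goal}
\big\|(w_j(\varphi_j^\ast f)_a)_j\,|\,X_{p,q}\big\|\lesssim
\big\|(w_j(\psi_j\ast f))_j\,|\,X_{p,q}\big\|.
\end{equation}
Indeed, the maximal functions dominate the corresponding convolutions. So
\eqref{goal}, applied to the given system and the admissible one in both orders,
yields all the equivalences. We may assume that the right-hand side of
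\eqref{goal} is finite and that $f\ne0$.

Choose $0<r<p^-$, with also $r<q^-$ in the $F$ case, such that $\alpha+n/r<a$.
Then choose $\delta>0$ so small that, with $R:=n+\delta$,
\[
\alpha+R/r\le a\qquad\text{and}\qquad\alpha_2+2\delta/r<L.
\]
Let $g_k:=|w_k(\psi_k\ast f)|^r$ and define $H_j$ by \eqref{H}.
Lemma~\ref{lem:conv} for the exponents $p/r$ and $q/r$, together with
\eqref{power}, gives
\begin{equation}\label{size}
\big\|(H_j^{1/r})_j\,|\,X_{p,q}\big\|\lesssim
\big\|(w_j(\psi_j\ast f))_j\,|\,X_{p,q}\big\|.
\end{equation}
From $\eta_{j,R}(x-z)\le(1+2^j|x-y|)^R\eta_{j,R}(y-z)$ and
$2^{-\delta}\eta_{j,R}\le\eta_{j+1,R}\le2^n\eta_{j,R}$ we get
\begin{equation}\label{regular}
H_j(x)\le(1+2^j|x-y|)^RH_j(y),\qquad2^{-2\delta}H_j\le H_{j+1}\le2^RH_j.
\end{equation}
By \eqref{size} each $H_j$ is finite a.e., hence everywhere by \eqref{regular}. It
is also positive, since by \eqref{reproducing} the continuous functions
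$\psi_k\ast f$ do not all vanish identically. Consequently
\[
v_j:=w_jH_j^{-1/r}\qquad\text{defines}\qquad
\vv\in\mathcal W^{\alpha+R/r}_{\alpha_1-R/r,\;\alpha_2+2\delta/r},
\quad\text{with }c_{\vv}=c_{\w}.
\]
Although $\vv$ depends on $f$, these parameters do not. By \eqref{regular} and
\eqref{H},
\[
\eta_{k,2R}\ast|v_k(\psi_k\ast f)|^r=\eta_{k,2R}\ast\frac{g_k}{H_k}
\le\frac{\eta_{k,R}\ast g_k}{H_k}\le1.
\]
Lemma~\ref{lem:sup} with $m=2R$ therefore gives
\[
|\varphi_j\ast f(y)|\lesssim\frac1{v_j(y)}\lesssim\frac{(1+2^j|x-y|)^a}{v_j(x)},
\qquad x,y\in\Rn.
\]
Thus $w_j(\varphi_j^\ast f)_a\lesssim w_j/v_j=H_j^{1/r}$, and \eqref{goal} follows
from \eqref{size}.
\end{proof}

\begin{remark}
Condition \eqref{tauber} served only to produce $\hat\Lambda\in C_c^\infty(\Rn)$
and $\hat\lambda\in C_c^\infty(\Rn\setminus\{0\})$ for which \eqref{reproducing}
holds. Suppose instead that $\hat\Psi=1$ for $|\xi|\le1$, $\hat\Psi=0$ for
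$|\xi|\ge2$, and $\hat\psi=\hat\Psi-\hat\Psi(2\,\cdot)$. Then \eqref{moments} holds
for every $L$, and we may take $\hat\Lambda$ and $\hat\lambda$ equal to $1$ on the
supports of $\hat\Psi$ and $\hat\psi$, respectively. So Theorem~\ref{thm:main} is
also valid for every such dyadic resolution of unity, a case left open in
\cite[Section~3]{AC16}.
\end{remark}

\end{document}
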